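\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}
\title[The symmetry problem beyond the open set condition]{The symmetry problem for homogeneous IFS beyond the open set condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Feng and Wang, Zhang proved that a subset of $\R$ generated by two homogeneous IFSs with opposite contraction factors is symmetric, provided that both satisfy the open set condition. We obtain the same conclusion for affine systems in $\R^d$, assuming only that one of the two systems has no redundant cylinder. On the line it suffices that one system has no dimension drop. By the recently announced exact overlaps theorem, this covers every system without exact overlaps whose attractor has dimension less than one. We show that the conclusion fails if exact overlaps, dimension one, or inhomogeneous systems are allowed. We also give conditions under which a single reflected copy of the attractor inside itself forces symmetry.
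\end{abstract}

\subjclass[2020]{28A80}
\keywords{generating IFS, homogeneous, symmetry, exact overlaps}
\maketitle

\section{Introduction}
By an \emph{iterated function system} (IFS) we mean a finite family $\Phi$ of at least two distinct invertible affine maps of $\R^d$ which are contractions for a common norm. Its \emph{attractor} is the only nonempty compact set with $K=\bigcup_{\phi\in\Phi}\phi(K)$, and $\Phi$ is said to \emph{generate} $K$. The IFS is \emph{homogeneous} if its maps have a common linear part $M$. They are then $\phi_a(x)=Mx+a$, with $a$ in a finite set $A$, and we write $\Phi=Mx+A$. On the line, $M$ is a number $r$ with $0<|r|<1$. For a word $w=a_1\cdots a_k\in A^k$ we put $\phi_w=\phi_{a_1}\circ\cdots\circ\phi_{a_k}$ and call $K_w=\phi_w(K)$ a \emph{cylinder of level $k$}. A set $X\subset\R^d$ is \emph{symmetric} if $X=c-X$ for some $c\in\R^d$.

The overlaps between cylinders can be restricted in several ways. The \emph{strong separation condition} (SSC) asks that the sets $\phi(K)$, $\phi\in\Phi$, be disjoint. The \emph{open set condition} (OSC) asks for a nonempty bounded open set $U$ whose images $\phi(U)$ are disjoint subsets of $U$. A homogeneous IFS has \emph{no exact overlaps} if distinct words give distinct maps. We call it \emph{irredundant} if
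\begin{equation}\label{irr}
K_w\not\subset\bigcup_{v\in A^k\setminus\{w\}}K_v\qquad\text{for all }k\ge1\text{ and }w\in A^k .
\end{equation}
This is Kigami's notion of a minimal self-similar structure \cite[Section 1.3]{Kigami}. We avoid the word ``minimal'' because it has another meaning in \cite{FengWang}. Condition \eqref{irr} follows from the OSC, and also from the equality of the Hausdorff and similarity dimensions (Lemma \ref{basic}). It is strictly weaker than the OSC: for irrational $t$, the attractor of $x/3+\{0,1,t\}$ has dimension one \cite{Hochman} but Lebesgue measure zero \cite{Kenyon}.

The relations between different IFSs with a common attractor were first investigated by Feng and Wang \cite{FengWang}; see \cite{DengLau2013,DengLau2017,EKM,Ma} for later developments. In \cite[Open Question 1]{FengWang} they asked whether $K\subset\R$ must be symmetric when it is generated by two systems $rx+A$ and $-rx+B$, both with the OSC. They settled the case where the open sets are intervals, and Xiao \cite[Theorem 1.5]{Xiao} settled the case of the SSC. The question as posed was answered affirmatively by Zhang \cite[Theorem 1.1]{Zhang}. His proof starts from the identities $A+rA=B-rB$ and $A+rB=B-rA$, which are derived from the OSC for both systems.

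It is natural to ask whether separation is needed at all. Our main result replaces the OSC by \eqref{irr} for one system and assumes nothing about the other, not even the number of its maps. It holds in every dimension, and $M$ need not be a similarity.

\begin{theorem}\label{main}
Let $\Phi=Mx+A$ be an irredundant homogeneous IFS in $\R^d$ with attractor $K$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is symmetric.
\item[(ii)] $K$ is symmetric.
\item[(iii)] $K$ is generated by some IFS of the form $-Mx+B$.
\item[(iv)] $E+K=F-K$ for some nonempty finite sets $E,F\subset\R^d$.
\item[(v)] $K\cap H=(c-K)\cap H\neq\emptyset$ for some $c\in\R^d$ and some open half-space $H$.
\end{enumerate}
\end{theorem}

On the line, the hypothesis can be checked with the \emph{exact overlaps theorem}: if $rx+A$ has no exact overlaps, then its attractor satisfies
\begin{equation}\label{EO}
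\dimH K=\min\Big\{1,\frac{\log\#A}{\log(1/|r|)}\Big\}.
\end{equation}
This is due to Hochman \cite{Hochman} when all parameters are algebraic, and to Rapaport \cite{Rapaport} when $r$ is algebraic. For arbitrary $r$ it follows from the preprint \cite{OpenAI}, which proves that the dimension of a self-similar measure on $\R$ is the minimum of $1$ and the quotient of its entropy rate by its Lyapunov exponent (take equal weights). We rely on \cite{OpenAI} only in Corollary \ref{line}(c) and Theorem \ref{single}(b), and only when $r$ is transcendental.

\begin{corollary}\label{line}
Suppose that $K\subset\R$ is generated both by $\Phi=rx+A$ and by $\Psi=-rx+B$. Then $K$ is symmetric in each of the following cases:
\begin{enumerate}
\item[(a)] $\Phi$ satisfies the OSC;
\item[(b)] $\dimH K=\log\#A/\log(1/|r|)$;
\item[(c)] $\Phi$ has no exact overlaps and $\dimH K<1$.
\end{enumerate}
\end{corollary}

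The next theorem shows that the statement with no separation hypothesis is false. In fact neither assumption in (c) can be dropped, and homogeneity is needed even under the SSC.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] For every $s\in(0,1)$ there is a non-symmetric set $K\subset\R$ with $\dimH K=s$ which is generated by two systems $rx+A$ and $-rx+B$.
\item[(b)] The non-symmetric set $[0,1]\cup[2,4]$ is generated by two systems $rx+A$ and $-rx+B$, neither of which has exact overlaps.
\item[(c)] There is a non-symmetric set $K\subset\R$ generated by two systems $\{r_ix+a_i\}_{i=1}^{32}$ and $\{-r_ix+b_i\}_{i=1}^{32}$, with all $r_i>0$, both of which satisfy the SSC.
\end{enumerate}
\end{theorem}

Finally, in dimension less than one the second system can usually be replaced by a single map.

\begin{theorem}\label{single}
Let $K\subset\R$ be the attractor of $\Phi=rx+A$, with $\dimH K<1$. Assume that either
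\begin{enumerate}
\item[(a)] $\Phi$ satisfies the OSC, or
\item[(b)] $\Phi$ has no exact overlaps, and $r$ is transcendental or is algebraic with no conjugate of modulus one.
\end{enumerate}
If $b-r^kK\subset K$ for some $b\in\R$ and some integer $k\ge1$, then $K$ is symmetric. Moreover, in case {\rm(a)}, if $K$ is not symmetric then
\begin{equation}\label{drop}
\sup_{c\in\R}\dimB\big(K\cap(c-K)\big)<\dimH K .
\end{equation}
\end{theorem}

Under the SSC, the first assertion can be deduced from \cite[Theorems 1.2 and 1.5]{Xiao}. The bound on the dimension is again necessary. Indeed, $x/3+\{0,1,5\}$ satisfies the OSC and its attractor contains an interval, since the digits form a complete residue system modulo $3$ \cite{Bandt}; but this attractor is not symmetric, by Theorem \ref{main}. We do not know whether the restriction on the conjugates of $r$ in (b) can be removed.

Theorem \ref{main} is proved by looking at the first place where a cylinder differs from its reflection. Xiao uses such a first discrepancy in \cite[Lemma 3.1]{Xiao}, for two disjoint unions with the same translations. Both in \cite{Xiao} and in \cite{Zhang}, the translations of the two systems are first matched by induction. We avoid this matching by comparing $\Phi$ with its own mirror image, whose digit set has the same differences as $A$.

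Section 2 contains four lemmas, and Sections 3--5 contain the proofs of the three theorems. Sums of sets are Minkowski sums. For $\Phi=Mx+A$ we write
\[
n=\#A,\qquad A_k=\{\phi_w(0):w\in A^k\}=A+MA+\cdots+M^{k-1}A,\qquad A_0=\{0\},
\]
so that $K=A_k+M^kK$.

\section{Four Lemmas}
Call a vector $t$ \emph{thin} for a compact set $P$ if $P\cap(P+t)$ has empty interior relative to $P$. This property is unchanged when $P$ is translated, and $t$ is thin for $P$ if and only if $-t$ is thin for $-P$. A finite union of closed nowhere dense sets is nowhere dense, so
\begin{equation}\label{thin}
\begin{gathered}
\text{if $T$ is a finite set of vectors that are thin for $P$, then}\\
\text{$T+P$ contains no nonempty relatively open subset of $P$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{basic}
Let $K$ be the attractor of $\Phi=Mx+A$.
\begin{enumerate}
\item[(a)] If $\Phi$ satisfies the OSC, or if $M$ is a similarity of ratio $\rho$ and $\dimH K=\log n/\log(1/\rho)$, then $\Phi$ is irredundant.
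\item[(b)] If $\Phi$ is irredundant, then every cylinder has nonempty interior relative to $K$, and every nonzero element of $A_k-A_k$ is thin for both $M^kK$ and $-M^kK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that \eqref{irr} fails at level $k$. Then $K$ is a union of at most $n^k-1$ translates of $M^kK$. By iteration, for every $j\ge1$,
\[
K=E_j+M^{kj}K\qquad\text{with}\qquad\#E_j\le(n^k-1)^j .
\]
If $M$ is a similarity of ratio $\rho$, this gives
\[
\dimH K\le\frac{\log(n^k-1)}{k\log(1/\rho)}<\frac{\log n}{\log(1/\rho)}.
\]
Suppose instead that the OSC holds with the open set $U$. For $w\in A^{kj}$, the inclusion $K_w\subset K$ gives $\phi_w(0)\in E_j+M^{kj}(K-K)$. So the $n^{kj}$ disjoint sets $\phi_w(U)$ lie in $E_j+M^{kj}(K-K+U)$. Comparing volumes,
\[
n^{kj}\operatorname{vol}(U)\le(n^k-1)^j\operatorname{vol}(K-K+U),
\]
which is false for large $j$.

(b) The points of $K$ outside the union in \eqref{irr} form a nonempty relatively open subset of $K$ contained in $K_w$. Next let $t=\phi_v(0)-\phi_u(0)$ with distinct $u,v\in A^k$, so that $K_v=K_u+t$. If $t$ were not thin for $K_u$, then $K_v$ would contain some cylinder $K_{uw}$. This cylinder would be covered by the cylinders $K_{vw'}$ with $|w'|=|w|$, contrary to \eqref{irr}. Hence $t$ is thin for $M^kK$. So is $-t$, and therefore $t$ is also thin for $-M^kK$.
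\end{proof}

The following comparison principle is the main step towards Theorem \ref{main}.

\begin{lemma}\label{key}
Let $P,Q\subset\R^d$ be compact, and let $T$ be a nonempty finite set of vectors that are thin for both $P$ and $Q$. Suppose that some linear functional $\ell$ is strictly positive on $T$, and that
\[
P\subset Q\cup(T+Q),\qquad Q\subset P\cup(T+P).
\]
Then $P=Q$.
\end{lemma}

\begin{proof}
Suppose that the symmetric difference $P\triangle Q$ is nonempty. Put
\[
\xi=\inf\ell(P\triangle Q),\qquad\eta=\min\ell(T)>0 .
\]
After exchanging $P$ and $Q$ if necessary, the set
\[
V=\{v\in P\setminus Q:\ \ell(v)<\xi+\eta\}
\]
is nonempty. It is relatively open in $P$. Each $v\in V$ can be written as $t+q$ with $t\in T$ and $q\in Q$. Then $\ell(q)\le\ell(v)-\eta<\xi$, so $q\notin P\triangle Q$, and hence $q\in P$. Thus $V\subset T+P$, which contradicts \eqref{thin}.
\end{proof}

The remaining two lemmas are used only for Theorem \ref{single}. A set is \emph{locally finite} if its intersection with every bounded set is finite.

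\begin{lemma}\label{cut}
Let $K\subset\R$ be the attractor of $rx+A$, and suppose that $K$ has empty interior. Let $\Gamma,\Gamma'\subset\R$ be locally finite, and suppose that
\[
(\Gamma+K)\cap W=(\Gamma'-K)\cap W\neq\emptyset
\]
for some open set $W\subset\R$. Then $E+K=F-K$ for some nonempty finite sets $E,F$.
\end{lemma}

\begin{proof}
The set $Z=(\Gamma+K)\cup(\Gamma'-K)$ is closed and nowhere dense. So there is a compact interval $J\subset W$ which meets $Z$ and whose endpoints are not in $Z$. Choose $m$ with $\diam(r^mK)<\dist(\partial J,Z)$. In the decompositions
\[
\Gamma+K=(\Gamma+A_m)+r^mK,\qquad\Gamma'-K=(\Gamma'-A_m)-r^mK,
\]
each translate of $\pm r^mK$ either lies in $J$ or is disjoint from $J$. Hence $Z\cap J=E_0+r^mK=F_0-r^mK$ for some nonempty finite sets $E_0,F_0$. Now multiply by $r^{-m}$.
\end{proof}

The last lemma is a known finiteness property from the theory of numeration systems; see for instance \cite[Section 4]{Mercat}. We include its short proof.

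\begin{lemma}\label{finite}
Let $r\in\R\setminus\{0\}$ be transcendental, or algebraic with no conjugate of modulus one, and let $D\subset\R$ be finite. Then only finitely many numbers $\tau$ can be written in both forms
\begin{equation}\label{two}
\tau=\sum_{i=1}^{k}d_ir^{-i}=\sum_{i=0}^{j-1}d_i'r^{i}\qquad(k,j\ge0,\ \ d_i,d_i'\in D).
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis of the $\mathbb Q(r)$-span of $D$ in which all elements of $D$ have coordinates in $\mathbb Z[r]$. Treating each coordinate separately, we may assume that $D\subset\mathbb Z[r]$.

Let $r$ be transcendental. The elements of $D$ are integer polynomials in $r$, say of degree at most $p$ and with coefficients of modulus at most $h$. By the second form in \eqref{two}, $\tau$ is an integer polynomial in $r$ with coefficients of modulus at most $(p+1)h$. By the first, it has no term of degree $p$ or more. This leaves finitely many possibilities.

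Let $r$ be algebraic, and let $|\cdot|_v$ be an absolute value of $\mathbb Q(r)$. Use the first form in \eqref{two} if $|r|_v>1$, and the second otherwise. If $v$ is non-archimedean, we get $|\tau|_v\le\max_{d\in D}|d|_v$. So if $N$ is a positive integer such that $ND$ consists of algebraic integers, then $N\tau$ is an algebraic integer. If $v$ is archimedean, then $|r|_v\ne1$, and a geometric series bounds $|\tau|_v$ independently of $k$ and $j$. A number field contains only finitely many algebraic integers all of whose conjugates lie in a given bounded set.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Since $K=\{\sum_{j\ge0}M^ja_j:a_j\in A\}$, the identity $A=c-A$ gives $K=(I-M)^{-1}c-K$.

\smallskip
(ii)$\Rightarrow$(iii). If $K=c-K$, then $K=A+MK=(A+Mc)-MK$.

\smallskip
(iii)$\Rightarrow$(iv). From $A+MK=B-MK$ we get $M^{-1}A+K=M^{-1}B-K$.

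\smallskip
(iv)$\Rightarrow$(v). Let $\ell\neq0$ be a linear functional which is injective on $E$ and on $F$. Let it attain its minimum over $E$ at $e$, and its minimum over $F$ at $f$. Put $m=\min\ell(E+K)=\min\ell(F-K)$. For small $\varepsilon>0$, the half-space $H=\{\ell<m+\varepsilon\}$ meets $e+K$ and $f-K$, but none of the other translates which make up $E+K$ and $F-K$. Thus $(e+K)\cap H=(f-K)\cap H\ne\emptyset$. Translating by $-e$ gives (v).

\smallskip
(v)$\Rightarrow$(ii). Put $L=c-K$ and write $H=\{\ell<\theta\}$. We may assume that $\ell$ is injective on every $A_k$. Indeed, take $z\in K\cap H$ and let $2\varepsilon=\theta-\ell(z)$. The functionals which fail to be injective on some $A_k$ lie in a countable union of hyperplanes. So there is a functional $\ell'$, injective on every $A_k$, with $|\ell'-\ell|<\varepsilon$ on $K\cup L$. The half-space $H'=\{\ell'<\theta-\varepsilon\}$ contains $z$, and $H'\cap(K\cup L)\subset H$. Hence we can replace $H$ by $H'$.

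By (v), $\ell$ has the same minimum $m<\theta$ on $K$ and on $L$. Choose $k\ge1$ with $\diam\ell(M^kK)<\theta-m$. Let $\ell$ attain its minimum and maximum over $A_k$ at $a_-$ and $a_+$ respectively, and set
\begin{align*}
P&=a_-+M^kK, & \Lambda&=A_k-a_-,\\
Q&=c-a_+-M^kK, & \Lambda'&=a_+-A_k .
\end{align*}
Then $K=\Lambda+P$ and $L=\Lambda'+Q$. Both $\Lambda$ and $\Lambda'$ contain $0$, and $\ell$ is strictly positive on
\[
T=(\Lambda\cup\Lambda')\setminus\{0\}\subset A_k-A_k .
\]
It follows that $\min\ell(P)=\min\ell(Q)=m$, so $P\cup Q\subset H$ by the choice of $k$. Therefore
\[
P\subset K\cap H\subset L\subset Q\cup(T+Q),\qquad
Q\subset L\cap H\subset K\subset P\cup(T+P).
\]
By Lemma \ref{basic}(b), the elements of $T$ are thin for both $P$ and $Q$. Lemma \ref{key} gives $P=Q$, that is, $K=M^{-k}(c-a_+-a_-)-K$.

\smallskip
(ii)$\Rightarrow$(i). Let $K=c-K$, and put $P=MK$ and $A'=c-Mc-A$. Then $A+P=K=A'+P$. Suppose that $A\ne A'$. Take a linear functional $\ell$ which is injective on $A\cup A'$, and let $\eta>0$ be the least distance between two points of $\ell(A\cup A')$. Let $a_0$ minimise $\ell$ over $A\triangle A'$. Since $A'-A'=A-A$, the argument below is the same for $a_0\in A$ and for $a_0\in A'$, so we assume that $a_0\in A\setminus A'$.

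Let $V=\{v\in P:\ell(v)<\min\ell(P)+\eta\}$, a nonempty relatively open subset of $P$. For $v\in V$ we have $a_0+v\in a+P$ for some $a\in A'$. Then $\ell(a)<\ell(a_0)+\eta$ and $a\neq a_0$, so $\ell(a)<\ell(a_0)$, and hence $a\in A$. Thus $V\subset\big((A-a_0)\setminus\{0\}\big)+P$. This contradicts \eqref{thin} and Lemma \ref{basic}(b). So $A=A'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{line}]
By \eqref{EO}, case (c) is contained in case (b). In cases (a) and (b), $\Phi$ is irredundant by Lemma \ref{basic}(a), and Theorem \ref{main} applies.
\end{proof}

The reflection $-I$ cannot be replaced by an arbitrary isometry. If $O$ is the planar rotation by $\pi/2$, then $K=[0,1]\times[0,2]$ is generated by two systems with the OSC whose linear parts are $I/2$ and $O/2$, but $OK$ is not a translate of $K$.

\section{Proof of Theorem \ref{sharp}}
\begin{proof}[Proof of Theorem \ref{sharp}(a)]
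Let $r=7^{-1/s}<1/7$ and $C=\{0,1,3\}$, so that $C-C=\{-3,-2,\dots,3\}$. The IFS $rx+(C-C)$ satisfies the SSC. Its attractor $S$ has dimension $s$, contains $0$, and satisfies $S=-S$. Put
\[
K=C+rS,\qquad A=C-rC,\qquad B=C+rC .
\]
Then $\dimH K=s$. Since $S=(C-C)+rS=(C-C)-rS$, we have
\begin{align*}
A+rK&=C+r\big((C-C)+rS\big)=K,\\
B-rK&=C+r\big((C-C)-rS\big)=K .
\end{align*}
Let $h=\max(rS)=3r/(1-r)<1/2$. The extreme points of $K$ are $-h$ and $3+h$, so the only possible symmetry of $K$ is $x\mapsto3-x$. But $1\in K$, while $2\notin K$ because every point of $K$ is within distance $h$ of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $K=[0,1]\cup[2,4]$. Take a transcendental $r\in(0,1/6)$ and an integer $N\ge2/r$, and put
\[
A=\Big\{\frac{(1-4r)i}{N}:0\le i\le N\Big\}\cup\Big\{2+\frac{(2-4r)i}{N}:0\le i\le N\Big\},\qquad B=A+4r .
\]
The two progressions run from $0$ to $1-4r$ and from $2$ to $4-4r$, with steps at most $r$. Hence $A+L=K$ whenever $[0,r]\cup[3r,4r]\subset L\subset[0,4r]$. Taking $L=rK$ and $L=4r-rK$ gives $K=A+rK=B-rK$.

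The elements of $A$ are polynomials in $r$ over $\mathbb Q$ with pairwise distinct constant terms, and so are the elements of $B$. An exact overlap in either system would give an identity $\sum_i(\pm r)^i(a_i-a_i')=0$ between the digits of two distinct words. If $j$ is the first index with $a_j\ne a_j'$, then the coefficient of $r^j$ on the left is nonzero. This is impossible, as $r$ is transcendental.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
For integers $c$ and $h\ge0$, call $\{(c,h),(c+3^h,h+1)\}$ a \emph{right pair} and $\{(c,h),(c-3^h,h+1)\}$ a \emph{left pair}. Consider the cyclic sequence
\begin{gather*}
(1,2),\ (10,3),\ (19,2),\ (16,1),\ (17,0),\ (18,1),\ (15,2),\ (12,1),\\
(13,0),\ (14,1),\ (11,2),\ (8,1),\ (5,2),\ (2,1),\ (3,0),\ (4,1).
\end{gather*}
Consecutive terms form right pairs and left pairs alternately. So these $16$ points can be partitioned into right pairs, and also into left pairs. Let $\mathcal P$ consist of these points and their images under $(c,h)\mapsto(-c,h)$. This map turns left pairs into right pairs, so $\mathcal P$ can be partitioned into $16$ right pairs
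\[
\{(c_i,h_i),\,(c_i+3^{h_i},h_i+1)\},\qquad1\le i\le16 .
\]

Let $\varepsilon=10^{-4}$, and let $S$ be the attractor of the maps $x\mapsto c+\varepsilon3^hx$, $(c,h)\in\mathcal P$. Then $S=-S$ and $S\subset[-20,20]$. The first coordinates of the $32$ points of $\mathcal P$ are distinct integers, and $20\cdot27\varepsilon<1/2$. Hence the pieces $S(c,h)=c+\varepsilon3^hS$ are disjoint. Put
\[
K=\varepsilon S\cup(1+3\varepsilon S),\qquad g_i(x)=c_i+3^{h_i}x .
\]
Then $g_i(K)=S(c_i,h_i)\cup S(c_i+3^{h_i},h_i+1)$, so $S$ is the disjoint union of the sets $g_i(K)$. As $S=-S$, it is also the disjoint union of the sets $-g_i(K)$. Consequently both systems
\[
\{\varepsilon g_i,\ 1+3\varepsilon g_i:1\le i\le16\}\quad\text{and}\quad\{-\varepsilon g_i,\ 1-3\varepsilon g_i:1\le i\le16\}
\]
generate $K$ and satisfy the SSC. A symmetry of $K$ would preserve its unique largest gap, and so would exchange $\varepsilon S$ and $1+3\varepsilon S$. These sets have different diameters, so $K$ is not symmetric.
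\end{proof}

\section{Proof of Theorem \ref{single}}
Write $s=\dimH K<1$ and $f(x)=b-r^kx$. In both cases $s=\log n/\log(1/|r|)$, by \cite{Hutchinson} and \eqref{EO} respectively. Thus $\Phi$ is irredundant and $K$ has empty interior. By Theorem \ref{main}, to prove that $K$ is symmetric it is enough to find $\Gamma$, $\Gamma'$ and $W$ as in Lemma \ref{cut}.

In case (a) we use the standard method of magnifying at a density point. For closed sets, $X_j\to X$ will mean that every point of $X$ is a limit of points $x_j\in X_j$, and that every accumulation point of a sequence $x_j\in X_j$ lies in $X$. Every sequence of closed subsets of $\R$ has a convergent subsequence. A limit of $\sigma$-separated sets is $\sigma$-separated, and $X_j\to X$ implies $X_j\pm K\to X\pm K$.

\begin{proof}[Proof of Theorem \ref{single} in case {\rm(a)}]
Let $\sigma>0$ be the length of an interval contained in the open set of the OSC. Then all the sets $r^{-j}A_j$ are $\sigma$-separated. By \cite{Hutchinson}, the restriction $\mu$ of the Hausdorff measure $\mathcal H^s$ to $K$ is finite, and there is $\kappa>0$ with $\mu(B(z,\rho))\ge\kappa\rho^s$ for all $z\in K$ and $0<\rho\le1$. Here $B(z,\rho)$ is the open ball.

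Suppose that $f(K)\subset K$. Then $\mu(f(K))>0$, so the density theorem provides $x\in f(K)$ with $\mu(B(x,\rho)\setminus f(K))=o(\rho^s)$ as $\rho\to0$. If $z\in K\cap B(x,\rho)$ and $\delta=\dist(z,f(K))>0$, then $B(z,\delta)\subset B(x,2\rho)\setminus f(K)$, and this ball has measure at least $\kappa\delta^s$. Hence
\begin{equation}\label{density}
\sup_{z\in K\cap B(x,\rho)}\dist(z,f(K))=o(\rho).
\end{equation}
For $j\ge k$ we have
\[
r^{-j}(K-x)=\Gamma_j+K,\qquad r^{-j}(f(K)-x)=\Gamma_j'-K,
\]
where $\Gamma_j=r^{-j}(A_j-x)$ and $\Gamma_j'=r^{-j}(b-x-r^kA_{j-k})$ are $\sigma$-separated. Along a subsequence, $\Gamma_j\to\Gamma$ and $\Gamma_j'\to\Gamma'$, and both limits are locally finite. From $x\in f(K)\subset K$ we get $0\in\Gamma'-K\subset\Gamma+K$, and \eqref{density} gives $\Gamma+K\subset\Gamma'-K$. So Lemma \ref{cut} applies with $W=\R$, and $K$ is symmetric.

Now suppose that $K$ is not symmetric. We claim that there is $N$ such that each set $c-r^{-j}K$, with $c\in\R$ and $j\ge0$, misses some cylinder of level $N$. Each such set has the form $\Delta-K$ with $\Delta$ a $\sigma$-separated set. So if the claim fails, there are $\sigma$-separated sets $\Delta_N$ such that $\Delta_N-K$ meets every cylinder of level $N$. A subsequential limit $\Delta$ satisfies $K\subset\Delta-K$. Only finitely many of the closed sets $K\cap(y-K)$, $y\in\Delta$, are nonempty. One of them therefore has interior relative to $K$, and contains a cylinder $t+r^mK$. Then $y-t-r^mK\subset K$, and $K$ is symmetric by the first part. This contradiction proves the claim.

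For every $c\in\R$ and every word $u$, the set $\phi_u^{-1}(c-K)$ has the form considered in the claim. So $c-K$ misses $K_{uw}$ for some $w\in A^N$. By induction, at most $(n^N-1)^i$ cylinders of level $iN$ meet $c-K$. Thus
\[
\dimB\big(K\cap(c-K)\big)\le\frac{\log(n^N-1)}{N\log(1/|r|)}<s
\]
for all $c$, which is \eqref{drop}.
\end{proof}

In case (b) we count the elements of the semigroup generated by $\Phi$ and $f$. The choice of an element with the largest number of neighbours in Step 2 is borrowed from Schief \cite{Schief}.

\begin{proof}[Proof of Theorem \ref{single} in case {\rm(b)}]
The hypotheses pass to the $k$th iterate of $\Phi$, so we may assume that $f(x)=b-rx$. Let $\cS_m$ be the set of maps that are compositions of $m$ maps from $\Phi\cup\{f\}$, with $\cS_0=\{\mathrm{id}\}$. Each element of $\cS_m$ has contraction factor $\pm r^m$ and maps $K$ into $K$. We write composition as a product. Call $\alpha,\beta\in\cS_m$ \emph{linked} if $\alpha\omega=\beta\omega'$ for some $j\ge0$ and some $\omega,\omega'\in\cS_j$. This relation is reflexive and symmetric.

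For linked $\alpha$ and $\beta$, the map $\alpha^{-1}\beta=\omega\omega'^{-1}$ has the form $x\mapsto\pm x+\tau$. Its two expressions show that $\tau$ satisfies \eqref{two} with $D=\{\pm e\pm e':e,e'\in A\cup\{b\}\}$. By Lemma \ref{finite}, there is a constant $C$, independent of $m$, such that each element of $\cS_m$ is linked to at most $C$ elements.

\smallskip
\noindent\textbf{Step 1: $\#\cS_m\le2Cn^m$ for all $m\ge1$.}
A maximal family of pairwise unlinked elements of $\cS_m$ has at least $\#\cS_m/C$ members. It contains a subfamily $\Theta$ with a common contraction factor and with $\#\Theta\ge\#\cS_m/(2C)$. This subfamily has no exact overlaps: if $\alpha_1\cdots\alpha_j=\beta_1\cdots\beta_j$ with all factors in $\Theta$, then $\alpha_1$ and $\beta_1$ are linked, hence equal, and we can cancel them and continue. If $\#\Theta>n^m$, then by \eqref{EO} and $s<1$ the attractor of $\Theta$ has dimension greater than $s$. But this attractor lies in $K$. So $\#\Theta\le n^m$.

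\smallskip
\noindent\textbf{Step 2: a map with the most links.}
Choose $p\ge0$ and $\gamma\in\cS_p$ so that the number of elements linked to $\gamma$ is as large as possible. If $\gamma'$ is linked to $\gamma$ and $\alpha\in\cS_m$, then $\alpha\gamma'$ is linked to $\alpha\gamma$. Distinct $\gamma'$ give distinct $\alpha\gamma'$, so by maximality
\begin{equation}\label{max}
\text{every element linked to $\alpha\gamma$ has the form $\alpha\gamma'$ with $\gamma'\in\cS_p$.}
\end{equation}

\smallskip
\noindent\textbf{Step 3: a cylinder inside a reflected copy.}
Put $q=p+1$. For $0\le j\le m$ let
\[
\mathcal F_j=\{\phi_uf\gamma\phi_v:\ u\in A^j,\ v\in A^{m-j}\}\subset\cS_{m+q}.
\]
We check that $\#\mathcal F_j=n^m$. If $(u,v)$ and $(u',v')$ give the same element of $\mathcal F_j$, then
\[
\phi_u(0)-\phi_{u'}(0)=\pm r^{j+q}\big(\phi_{v'}(0)-\phi_v(0)\big).
\]
For any $z\in A^q$, this says that $\phi_{uzv}=\phi_{u'zv'}$ if the sign is $+$, and that $\phi_{uzv'}=\phi_{u'zv}$ if the sign is $-$. Since $\Phi$ has no exact overlaps, $u=u'$ and $v=v'$.

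Take $m$ with $m/q>2Cn^q$. By Step 1, the sets $\mathcal F_j$ with $j$ divisible by $q$ cannot be pairwise disjoint. So there is an identity
\[
\phi_uf\gamma\phi_v=\phi_{u'}f\gamma\phi_{v'}
\]
with $|u|+|v|=|u'|+|v'|=m$ and $|u'|\ge|u|+q$. Let $w$ be the prefix of $u'$ of length $|u|+q$. The identity shows that $\phi_w$ is linked to $\phi_uf\gamma$. By \eqref{max}, $\phi_w=\phi_uf\gamma'$ for some $\gamma'\in\cS_p$, and so
\[
K_w\subset\phi_uf(K)\subset K .
\]
By Lemma \ref{basic}(b), $K_w$ has nonempty interior relative to $K$. Hence $K$ and $\phi_uf(K)$ coincide on some open set $W_0$ which meets $K$. With $i=|u|+1$ we have $K=A_i+r^iK$ and $\phi_uf(K)=\phi_u(b)-r^iK$. So Lemma \ref{cut} applies with $\Gamma=r^{-i}A_i$, $\Gamma'=\{r^{-i}\phi_u(b)\}$ and $W=r^{-i}W_0$, and $K$ is symmetric.
\end{proof}

\end{document}
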